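\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\n}{\mathbf{n}}

\begin{document}

\title[A short proof of symmetry for the vortex-wave system]{A short proof of the
symmetry of uniformly rotating patches for the vortex-wave system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Cao, Fan and Li on the
vortex-wave system: a patch solution $(D,x_1,\dots,x_k)$ rotating with angular
velocity $\Om\le0$ has exactly one point vortex, and $D$ is a finite union of annuli
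centered at it. We apply the isoperimetric inequality to the level sets of the
Bernoulli function. This requires no auxiliary boundary value problem and no
discussion of the components or holes of $D$, and it treats $\Om<0$ and $\Om=0$
together. We also give a short proof of the companion result of the same authors, the
existence of non-radial solutions with $\Om>0$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Vortex-wave system}
Consider an ideal incompressible fluid in the plane whose vorticity is the sum of a
bounded function $\omega$ and of unit point masses at $x_1,\dots,x_k$. Its motion is
described by the vortex-wave system of Marchioro and Pulvirenti \cite{MP}:
\begin{equation}\label{vw}
\begin{cases}
\partial_t\omega+\mathbf u\cdot\nabla\omega=0,\qquad
\mathbf u=K*\omega+\sum_{j}K(\,\cdot-x_j),\\[2pt]
\dot x_i=K*\omega(x_i)+\sum_{j\ne i}K(x_i-x_j),\qquad i=1,\dots,k.
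\end{cases}
\end{equation}
Here $K=\nabla^\perp N$, $N(x)=-\frac1{2\pi}\ln|x|$ and $(a,b)^\perp=(b,-a)$.

\subsection{Uniformly rotating patch solutions}
We are interested in solutions for which $\omega$ is initially the indicator function
of a set $D$, and the whole configuration turns about the origin with constant angular
velocity $\Om$. The total vorticity and the stream function in the rotating frame are
\[
\mu=1_D\,dx+\sum_{i=1}^k\delta_{x_i},\qquad \psi=N*\mu+\frac\Om2|x|^2 .
\]
In this notation, the weak formulation used in \cite{CFL} reads as follows.

\begin{definition}\label{def}
Let $D\subset\R^2$ be a bounded open set with $C^1$ boundary, and let
$x_1,\dots,x_k$, $k\ge1$, be distinct points of $\R^2\setminus\overline D$. Then
$(D,x_1,\dots,x_k)$ is a \emph{uniformly rotating patch solution} of \eqref{vw} with
angular velocity $\Om$ if
\begin{align}
\int_D\nabla^\perp\psi\cdot\nabla\phi\,dx&=0
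&&\text{for all }\phi\in C_c^\infty(\R^2),\label{patch}\\
\Om x_i-\frac1{2\pi}\int_{\{y\neq x_i\}}\frac{x_i-y}{|x_i-y|^2}\,d\mu(y)&=0
&&\text{for }i=1,\dots,k.\label{point}
\end{align}
\end{definition}

\subsection{Main results}
We first recall what is known in the absence of point vortices. By moving planes,
Fraenkel \cite{Fra} showed that a simply connected stationary patch is a disk, and
Hmidi \cite{Hmi} treated $\Om<0$ under a convexity-type hypothesis.
G\'omez-Serrano, Park, Shi and Yao \cite{GPSY} proved radial symmetry for patches of
arbitrary topology whenever $\Om\le0$ or $\Om\ge\frac12$. Fan, Wang and Zhan
\cite{FWZ} extended this to patches bounded by Jordan curves, using continuous Steiner
symmetrization. For $0<\Om<\frac12$, non-radial patches bifurcate from disks
\cite{Bur} and from annuli \cite{DHMV}.

Cao, Fan and Li \cite{CFL} adapted the method of \cite{GPSY} to \eqref{vw}. On each
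component of $D$ they solve a torsion problem, with boundary constants chosen to give
a prescribed flux around each hole. They take from \cite{GPSY} the existence of these
functions, two sharp estimates of Talenti type and a moment inequality, together with
the cases of equality. They then keep track of which components and which vortices lie
in which holes, and for $\Om=0$ they align the centers by induction. This suggests a
question.

\medskip
\noindent\textbf{Question.} Can the symmetry be read off from the flow itself, without
auxiliary problems and without examining the topology of $D$?
\medskip

We show that it can. The following statement comprises the two symmetry theorems of
\cite{CFL}, which are formulated there for $C^{1,\alpha}$ boundaries.

\begin{theorem}[Cao--Fan--Li]\label{main}
Let $(D,x_1,\dots,x_k)$ be a uniformly rotating patch solution with angular velocity
$\Om\le0$. Then $k=1$, and $D$ is a union of finitely many disjoint annuli centered at
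$x_1$. If $\Om<0$, then $x_1=0$.
\end{theorem}

The idea is that \eqref{patch} makes $1_D\nabla\psi$ the gradient of a single function
$h$ on the plane, the Bernoulli function. We compute $\int h$ exactly, and we bound it
from above by the isoperimetric inequality. The two expressions are compatible only if
$k=1$, $\Om x_1=0$ and almost all level sets of $h$ are circles. Besides the
isoperimetric inequality, we need only Green's formula, Sard's theorem and the coarea
formula.

\begin{remark}
Playing a Pohozaev identity against the isoperimetric inequality on level sets is an
idea of Lions \cite{Lio}; see also \cite{KP,Ser}. The closest work in this direction
is that of Fan, Wang, Xie and Zhan \cite{FWXZ}, who combine it with the Bernoulli
function to treat $C^1$ vorticities without point vortices. They use the level sets of
$\psi$, follow their components through critical levels, and conclude by the theorem
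of Lions. Our proof is shorter for three reasons. We use the level sets of $h$, so
components never have to be distinguished. One weighted inequality, \eqref{level},
absorbs the rotation. Finally, the common center comes from a center of mass identity.
The symmetrized double integral in Step~1 below is the classical virial computation,
which also appears in \cite{GPSY,CFL}.
\end{remark}

It is also proved in \cite{CFL} that symmetry fails for positive angular velocities.
Given $0<a_1<a_2$, put $q=a_1/a_2$ and
\begin{gather*}
b_1=\frac1{2\pi a_1^2},\qquad b_2=\frac{a_2^2-a_1^2}{2a_2^2}+\frac1{2\pi a_2^2},\\
\Delta_n=\Big(b_2-b_1-\frac1n\Big)^2-\frac{q^{2n}}{n^2},\qquad
\Om_n^\pm=\frac{b_1+b_2\pm\sqrt{\Delta_n}}2 .
\end{gather*}
Clearly $\Om_n^+\to\max\{b_1,b_2\}$ and $\Om_n^-\to\min\{b_1,b_2\}$ as $n\to\infty$.

\begin{theorem}[Cao--Fan--Li]\label{bif}
There is $n_0=n_0(a_1,a_2)$ with the following property. For $n\ge n_0$, at each of
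the two angular velocities $\Om_n^\pm$, a curve of non-radial uniformly rotating patch
solutions with $k=1$ and $x_1=0$ bifurcates from the annulus $\{a_1<|x|<a_2\}$. Along
these curves the boundaries vary continuously in $C^{1,\alpha}$, for every
$\alpha\in(0,1)$.
\end{theorem}

\begin{remark}
For Theorem \ref{bif} we keep the parametrization of \cite{CFL} and the use of the
Crandall--Rabinowitz theorem, and we arrive at the same $2\times2$ matrices. There are
two simplifications. We impose $n$-fold symmetry, as in \cite{Bur,DHMV}, which removes
the equation for the point vortex and all low modes. We also leave the boundary
equation undifferentiated and solve it in a space of continuous functions, so that no
H\"older estimates for singular integrals on curves are needed.
\end{remark}

Sections \ref{sec2} and \ref{sec3} are independent of each other.

\section{Symmetry of uniformly rotating patches for
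\texorpdfstring{$\Om\le0$}{non-positive angular velocity}}\label{sec2}

\subsection{Notations and preliminaries}
Fix a solution as in Theorem \ref{main} and put $\lambda=-\Om\ge0$. Then
$-\Delta\psi=\mu+2\lambda$, and $\psi$ is smooth in $D$. If $U$ is a bounded open set
with smooth boundary $\partial U\subset D$ and outer normal $\n$, Green's formula gives
\begin{equation}\label{green}
\int_U v\,(d\mu+2\lambda\,dx)=\int_{\partial U}
(\psi\,\partial_\n v-v\,\partial_\n\psi)\,ds\qquad\text{for every affine function }v.
\end{equation}
The isoperimetric inequality states that
$4\pi|U|\le\operatorname{length}(\partial U)^2$ for every nonempty bounded open set
$U$ with smooth boundary, connected or not, with equality only for a disk.

The vector field $1_D\nabla\psi$ is bounded because $x_i\notin\overline D$, and by
\eqref{patch} its curl vanishes in the sense of distributions. Hence there is a
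Lipschitz function $h$ on $\R^2$ with
\begin{equation}\label{h}
\nabla h=1_D\nabla\psi .
\end{equation}
It is constant outside a large disk, and we normalize it to vanish there. Write
\[
H=\max h,\qquad \Gamma_t=\{h=t\},\qquad U_t=\{h>t\},\qquad m(t)=\mu(U_t).
\]

The set $h(\R^2\setminus D)$ is finite, since $h$ is constant on the closure of each
component of $\R^2\setminus\overline D$. We call $t$ \emph{regular} if it is neither
in this set nor a critical value of the smooth function $h|_D$. By Sard's theorem
almost every $t$ is regular. For such $t$, the set $\Gamma_t$ is a finite union of
disjoint smooth closed curves in $D$, on which $\nabla h=\nabla\psi\ne0$.

Since $\Delta h=-1-2\lambda\neq0$ in $D$, the critical set of $h|_D$ lies locally in a
smooth curve $\{\partial_jh=0\}$, and so has zero area. The coarea formula therefore
gives, for every bounded Borel function $f$,
\begin{equation}\label{coarea}
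\int_Df\,dx=\int_\R\int_{\Gamma_t}\frac{f}{|\nabla h|}\,ds\,dt .
\end{equation}

\begin{lemma}\label{lem}
We have $h\ge0$, and for every regular $t\in(0,H)$,
\begin{equation}\label{level}
2|U_t|\le\int_{\Gamma_t}\Big(\frac{m(t)}{2\pi}+\lambda|x|^2\Big)\frac{ds}{|\nabla h|}.
\end{equation}
If equality holds, then $U_t$ is a disk and $|\nabla h|$ is constant on $\Gamma_t$.
\end{lemma}

\begin{proof}
For regular $t<0$, formula \eqref{green} with $U=\{h<t\}$ and $v=1$ gives
$\int_{\Gamma_t}|\nabla h|\,ds\le0$, so $\Gamma_t$ is empty. As the range of $h$ is an
interval containing $0$, it follows that $h\ge0$.

Now let $t\in(0,H)$ be regular, and write $A=|U_t|$ and $m=m(t)$. Both are positive,
because $U_t$ meets $D$. Formula \eqref{green} with $U=U_t$ and $v=1$ gives
$\int_{\Gamma_t}|\nabla h|\,ds=m+2\lambda A$. By the isoperimetric inequality, the
divergence theorem and the Cauchy--Schwarz inequality,
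\begin{align}
4\pi A\le\Big(\int_{\Gamma_t}ds\Big)^2
&\le(m+2\lambda A)\int_{\Gamma_t}\frac{ds}{|\nabla h|},\label{cs1}\\
4A^2=\Big(\int_{\Gamma_t}x\cdot\n\,ds\Big)^2
&\le(m+2\lambda A)\int_{\Gamma_t}\frac{|x|^2\,ds}{|\nabla h|}.\label{cs2}
\end{align}
Multiply \eqref{cs1} by $m/(2\pi)$ and \eqref{cs2} by $\lambda$, and add. The left
side becomes $2A(m+2\lambda A)$, and division by $m+2\lambda A$ yields \eqref{level}.
Equality in \eqref{level} forces equality throughout \eqref{cs1}, which gives the last
assertion.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\mbox{}

\textbf{Step 1} (the exact value of $\int h$). The vector field
\[
W(x)=-\lambda x-\frac1{2\pi}\int_{\{y\ne x\}}\frac{x-y}{|x-y|^2}\,d\mu(y)
\]
equals $\nabla\psi$ in $D$, and it vanishes at each $x_i$ by \eqref{point}.
Integrating by parts and using \eqref{h}, we find
\begin{align*}
2\int_{\R^2}h\,dx&=-\int_{\R^2}x\cdot\nabla h\,dx=-\int x\cdot W\,d\mu\\
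&=\lambda\int|x|^2\,d\mu+\frac1{2\pi}\iint_{\{x\ne y\}}
\frac{x\cdot(x-y)}{|x-y|^2}\,d\mu(x)\,d\mu(y).
\end{align*}
The double integral converges absolutely, and symmetrizing in $x$ and $y$ replaces its
integrand by $\frac12$. The set $\{x\ne y\}$ has $\mu\otimes\mu$-measure
$(|D|+k)^2-k$. Thus
\begin{equation}\label{exact}
2\int_{\R^2}h\,dx=\frac{|D|^2+2k|D|}{4\pi}+\lambda\int_D|x|^2\,dx
+\frac{k(k-1)}{4\pi}+\lambda\sum_{i=1}^k|x_i|^2 .
\end{equation}

\textbf{Step 2} (an upper bound for $\int h$). For $x\in D$ we have
\begin{equation}\label{mass}
m(h(x))\le k+\big|\{y\in D:h(y)>h(x)\}\big| .
\end{equation}
The set $\{(x,y)\in D\times D:h(y)>h(x)\}$ is disjoint from its image under
$(x,y)\mapsto(y,x)$, so its measure is at most $|D|^2/2$. Integrating \eqref{level} in
$t$ and using \eqref{coarea}, we obtain
\begin{equation}\label{upper}
\begin{split}
2\int_{\R^2}h\,dx=\int_0^H2|U_t|\,dt
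&\le\int_D\Big(\frac{m(h(x))}{2\pi}+\lambda|x|^2\Big)dx\\
&\le\frac{|D|^2+2k|D|}{4\pi}+\lambda\int_D|x|^2\,dx .
\end{split}
\end{equation}
The last two terms of \eqref{exact} are nonnegative, so they must vanish. Hence $k=1$
and $\lambda x_1=0$, and equality holds throughout \eqref{upper}. If $\lambda=0$ the
problem is invariant under translations, so in both cases we may assume that $x_1=0$.

\textbf{Step 3} (the common center). We may assume that $D\ne\emptyset$, so that
$H>0$. Equality holds in \eqref{mass} for almost every $x\in D$, that is,
$h(0)>h(x)$. Hence $h(0)=H$, and
\[
m(t)=1+|D\cap U_t|\qquad\text{for }0<t<H .
\]
Equality also holds in \eqref{level} for all $t$ in a set $E$ of regular values which
has full measure in $(0,H)$. For $t\in E$, Lemma \ref{lem} shows that $U_t$ is a disk,
with center $c(t)$ say, and that $\partial_\n\psi=-|\nabla h|$ is constant on the
circle $\Gamma_t$. By \eqref{h}, $\psi$ is constant on this circle as well. So the
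right side of \eqref{green} vanishes when $U=U_t$ and $v$ is a component of $x-c(t)$.
As $\int_{U_t}v\,dx=0$, this means that $c(t)$ is the center of mass of $\mu$ in $U_t$:
\[
m(t)\,c(t)=\int_{U_t}x\,d\mu=\int_{D\cap U_t}x\,dx
=\int_t^Hc(\tau)\Big(\int_{\Gamma_\tau}\frac{ds}{|\nabla h|}\Big)d\tau .
\]
In the last step we used \eqref{coarea} and the fact that, for $\tau\in E$,
$|\nabla h|$ is constant on the circle $\Gamma_\tau$. Let $S=\sup_E|c|$, which is
finite since $h$ has compact support. By \eqref{coarea} again,
\[
|c(t)|\le\frac{|D\cap U_t|}{1+|D\cap U_t|}\,S\le\frac{|D|}{1+|D|}\,S
\qquad\text{for all }t\in E .
\]
Therefore $S=0$, and $h=\int_0^H1_{U_t}\,dt$ is radial.

Since $\nabla h\neq0$ almost everywhere in $D$, the support of $\nabla h$ is
$\overline D$. Thus $\overline D$ and its interior $D$ are invariant under rotations.
Finally, $D$ has finitely many components and $0\notin\overline D$, so $D$ is a finite
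union of disjoint annuli centered at $x_1=0$. \qed

\section{Non-radial uniformly rotating patches for
\texorpdfstring{$\Om>0$}{positive angular velocity}}\label{sec3}

\subsection{Notations and preliminaries}
We identify $\R^2$ with $\mathbb C$. We use the following special case of
\cite[Theorem 1.7]{CR}.

\begin{theorem}[Crandall--Rabinowitz]\label{CRthm}
Let $B$ be a neighborhood of $0$ in a Banach space $X$, and let $G\in C^1(B,X)$
satisfy $G(0)=0$. Suppose that the kernel of $L=\Om_0I+G'(0)$ is spanned by a vector
$\xi_0\ne0$, and that the range of $L$ has codimension one and does not contain
$\xi_0$. Then the equation $\Om r+G(r)=0$ has a continuous curve of solutions
$(\Om(s),r(s))$, defined for small $|s|$, with $\Om(0)=\Om_0$ and $r(s)=s\xi_0+o(s)$.
\end{theorem}

Fix $n\ge2$. Let $X$ be the space of pairs $r=(r_1,r_2)$ of continuous, even,
$2\pi/n$-periodic real functions with zero mean, under the supremum norm. Let $B$ be a
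small ball about $0$ in $X$.

\subsection{Contour equation}
For $r\in B$ and $l=1,2$, set
\[
R_l=\sqrt{a_l^2+2r_l},\qquad z_l(\theta)=R_l(\theta)e^{i\theta},\qquad
D_r=\{\rho e^{i\theta}:R_1(\theta)<\rho<R_2(\theta)\}.
\]
With one point vortex at the origin, the stream function is
\[
\psi=V(r,\cdot)+N+\frac\Om2|x|^2,\qquad\text{where } V(r,x)=N*1_{D_r}(x).
\]
Let $P$ denote subtraction of the mean in $\theta$. Then $\psi$ is constant on each of
the curves $z_1,z_2$ if and only if
\begin{equation}\label{contour}
\Om r+G(r)=0,\qquad\text{where } G_l(r)=P\big[V(r,z_l)+N(z_l)\big].
\end{equation}
The symmetries of $D_r$ show that $G(B)\subset X$ and $G(0)=0$.

\subsection{Regularity analysis}
Let $Q=\{a_1/2<|x|<2a_2\}$. The functions $1_{D_r}$ are uniformly bounded and have
uniformly bounded supports. By the standard estimate for Newtonian potentials,
\begin{equation}\label{holder}
\sup_{r\in B}\|V(r,\cdot)\|_{C^{1,\gamma}(\overline Q)}<\infty
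\qquad\text{for every }\gamma\in(0,1).
\end{equation}

\begin{lemma}\label{reg}
The function $V$ has a bounded, uniformly continuous derivative on $B\times Q$. The
map $G$ is of class $C^1$, and
\begin{equation}\label{lin}
(G'(0)\xi)_l(\theta)=-b_l\,\xi_l(\theta)+\sum_{j=1}^2(-1)^j\int_0^{2\pi}
N(a_le^{i\theta}-a_je^{i\eta})\,\xi_j(\eta)\,d\eta .
\end{equation}
\end{lemma}

\begin{proof}
The gradient $\nabla_xV=\nabla N*1_{D_r}$ is bounded and uniformly continuous on
$B\times Q$. In the variable $x$ this is \eqref{holder}. In the variable $r$ it
follows from H\"older's inequality, since $\nabla N\in L^{3/2}_{\rm loc}$ and
$\|1_{D_r}-1_{D_{\tilde r}}\|_{L^3}\le C\|r-\tilde r\|^{1/3}$. Next,
\[
V(r,x)=\int_0^{2\pi}\int_{a_1^2/2+r_1(\eta)}^{a_2^2/2+r_2(\eta)}
N\big(x-\sqrt{2\sigma}\,e^{i\eta}\big)\,d\sigma\,d\eta .
\]
If $x,y\in Q$ have arguments $\theta,\eta$, then
$|x-y|\ge\frac{a_1}2|e^{i\theta}-e^{i\eta}|$. So the integrand is dominated by
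$C+C\big|\ln|e^{i\theta}-e^{i\eta}|\big|$, and dominated convergence gives the
directional derivative
\[
d_rV(r,x)[\xi]=\sum_{j=1}^2(-1)^j\int_0^{2\pi}N(x-z_j(\eta))\,\xi_j(\eta)\,d\eta .
\]
By the same bound, the arc $|\eta-\theta|<\delta$ contributes $O(\delta|\ln\delta|)$
to the $L^1(d\eta)$ norm of each kernel. Off this arc the kernels are Lipschitz in
$(r,x)$, with a constant depending only on $\delta$. Hence $d_rV$ is bounded and
uniformly continuous in the operator norm, which proves the first assertion.

The map $r\mapsto z_l$ is smooth in the supremum norm, so the chain rule applies to
$V(r,z_l(\theta))+N(z_l(\theta))$ uniformly in $\theta$. Thus $G$ is $C^1$. At $r=0$
the variation of $z_l$ is $\xi_le^{i\theta}/a_l$, and by the divergence theorem the
radial derivative of $V(0,\cdot)+N$ on $\{|x|=a_l\}$ is $-a_lb_l$. This gives
\eqref{lin}, whose right side already has zero mean.
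\end{proof}

\subsection{Spectral analysis}
\begin{lemma}\label{spec}
There is $n_0\ge2$ such that, for $n\ge n_0$, the numbers $\Om_n^\pm$ are real,
distinct and different from $b_1$ and $b_2$, and the hypotheses of Theorem
\ref{CRthm} hold with $\Om_0=\Om_n^\pm$.
\end{lemma}

\begin{proof}
Up to an additive constant, the kernel in \eqref{lin} has the Fourier series
$\sum_{p\ge1}\frac{q^{p|l-j|}}{2\pi p}\cos p(\theta-\eta)$. Hence, for $w\in\R^2$ and
$p=n,2n,\dots$,
\[
G'(0)(w\cos p\theta)=-M_pw\cos p\theta,\qquad
M_p=\begin{pmatrix}b_1+\frac1{2p}&-\frac{q^p}{2p}\\[3pt]
\frac{q^p}{2p}&b_2-\frac1{2p}\end{pmatrix}.
\]
A number $\Om$ is an eigenvalue of $M_p$ if and only if $(2\Om-b_1-b_2)^2=\Delta_p$.
Whether or not $b_1=b_2$, there is $n_0\ge2$ such that for all real $p\ge n_0$,
\[
\Delta_p>0\qquad\text{and}\qquad
\frac{d\Delta_p}{dp}=\frac2{p^2}\Big(b_2-b_1-\frac1p\Big)+O(q^{2p})\ne0 .
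\]
Let $n\ge n_0$. By strict monotonicity, $\Delta_n$ differs from every $\Delta_p$ with
$p>n$, and from the limit $(b_2-b_1)^2$. So $\Om_0=\Om_n^\pm$ is an algebraically
simple eigenvalue of $M_n$, is not an eigenvalue of $M_p$ for $p>n$, and differs from
$b_1$ and $b_2$.

Convolution with an integrable function is compact on continuous periodic functions.
By \eqref{lin}, $L=\Om_0I+G'(0)$ is therefore a compact perturbation of an
isomorphism, and so is Fredholm of index zero. Comparing Fourier coefficients, we see
that its kernel is spanned by $\xi_0=w\cos n\theta$, where $w$ is an eigenvector of
$M_n$ for $\Om_0$. By algebraic simplicity $w$ is not in the range of $\Om_0I-M_n$, so
$\xi_0$ is not in the range of $L$.
\end{proof}

\subsection{Proof of Theorem \ref{bif}}
By Lemmas \ref{reg} and \ref{spec}, Theorem \ref{CRthm} yields a curve
$(\Om(s),r(s))$ of solutions of \eqref{contour} through $(\Om_n^\pm,0)$. For small
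$s\ne0$ the pair $r(s)$ is nonzero and has zero mean, so $D_{r(s)}$ is not radial.

Let $\psi_s$ be the corresponding stream function. By Lemma \ref{reg},
$\nabla\psi_s\to\nabla\psi_0$ uniformly on $Q$ as $s\to0$. On $\{|x|=a_l\}$ we have
$\partial_\rho\psi_0=a_l(\Om_n^\pm-b_l)\ne0$. So for small $|s|$, $\partial_\rho\psi_s$
is bounded away from zero on the curve $z_l$. The continuous function $R_l$ solves
$\psi_s(R_l(\theta)e^{i\theta})=\text{const}$, so by the implicit function theorem it
is $C^1$, with
\[
R_l'(\theta)=-\frac{\partial_\theta\psi_s}{\partial_\rho\psi_s}\big(z_l(\theta)\big).
\]
Together with \eqref{holder}, this bounds $R_l$ in $C^{1,\gamma}$ uniformly in $s$,
for every $\gamma<1$. By interpolation, $R_l$ depends continuously on $s$ in
$C^{1,\alpha}$ for every $\alpha<1$.

It remains to check Definition \ref{def}. Since $\psi_s$ is constant on each boundary
curve, the divergence theorem gives \eqref{patch}. The vector $\nabla_xV(r(s),0)$ is
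invariant under the rotation by $2\pi/n$, so it is zero. This is \eqref{point} for
$x_1=0$. \qed

\end{document}
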